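# Non-central Wallach sets with matrix and vector shape, and the existence of Wishart processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the existence of a Wishart process from a prescribed starting point, on any irreducible symmetric cone, with time-dependent and possibly degenerate coefficients. We deduce two extensions of the theorem on the non-central Wallach set, in which the scalar shape parameter is replaced by a matrix or by a vector. We also classify the solvable constant-coefficient Wishart equations on a Hilbert space. This answers two open problems of Cox, Cuchiero and Khedher.

## 1. Introduction

Let $V$ be a simple Euclidean Jordan algebra of rank $p$ and Peirce constant $d$ (put $d=1$ if $p=1$). It has unit $e$, inner product $\langle x,y\rangle=\operatorname{tr}(xy)$ and quadratic representation $P$. Let $K$ be its closed cone and $\Omega$ the interior of $K$. Write $x\succeq y$ if $x-y\in K$. The basic example is $V=\mathrm{Sym}_p(\mathbb R)$, where $d=1$, $P(u)y=uyu$, and $K$ is the positive semidefinite cone.

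A *Laplace transform* is a finite function $\theta\mapsto\int_K e^{-\langle\theta,y\rangle}\mu(dy)$ on $\Omega$, with $\mu$ a positive measure.

### Known results

The non-central Wallach problem asks for which $\beta\in\mathbb R$ and $w\in K$ the function
$$\det(\theta)^{-\beta}\exp\langle w,\theta^{-1}\rangle \tag{1.1}$$
is a Laplace transform. Putting $\theta=e+2u$ and normalising gives the non-central Wishart transform with non-centrality $2w$. For real symmetric matrices the answer, conjectured by Mayerhofer, is
$$2\beta\ge d(p-1),\qquad\text{or}\qquad 2\beta=dk\ \text{ for an integer }k\ge\operatorname{rank}w. \tag{1.2}$$
This is the main theorem of Graczyk and Małecki [GM]; see also [GMM] and Letac and Massam [LM]. The strongest related results known to me are the following.

* Mayerhofer [M] proved that (1.2) is necessary on every irreducible symmetric cone.
* Gindikin [Gi] determined the admissible *vector* shapes in the central case $w=0$.
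* A Wishart process with constant diffusion coefficient $a$ and constant drift $b$ exists from *every* starting point if and only if $b\succeq d(p-1)a$ [CFMT, CKMT]. From a *prescribed* starting point, [GMM] settles the case $a=I$, $b=\alpha I$.
* Cox, Cuchiero and Khedher [CCK] studied equation (1.6) below with $B=\alpha Q$. In infinite dimensions they characterised solvability when $Q$ and some $e^{tA}$, $t>0$, are injective. In [CCK, §1.1] they pose two open problems. Can $\alpha$ be a non-integer when $Q$ is injective and $A$ is unbounded? For non-injective $Q$, which non-integer $\alpha$ and which starting points are possible, and what is the role of $A$? They leave the second question open even in finite dimensions.

### New results

Let $a:[0,T]\to K$ and $b:[0,T]\to V$ be integrable, and let $x\in K$. A *Wishart process with data $(x,a,b)$* is a continuous adapted $K$-valued process with $X_0=x$ such that, for every $u\in V$,
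$$\langle u,X_t\rangle-\int_0^t\langle u,b(s)\rangle\,ds$$
is a local martingale with quadratic variation $4\int_0^t\langle X_s,P(u)a(s)\rangle ds$. For real matrices this is a positive semidefinite weak solution of
$$dX=b(t)\,dt+\sqrt X\,dW\sqrt{a(t)}+\sqrt{a(t)}\,dW^{\mathsf T}\sqrt X .$$

For $u\in\Omega$ put $\psi(\sigma,u)=(u^{-1}+2\sigma)^{-1}$, $\sigma_{s,t}=\int_s^ta$, and
$$L_{s,t}(y;u)=\exp\Big(-\langle y,\psi(\sigma_{s,t},u)\rangle-\int_s^t\langle b(\tau),\psi(\sigma_{\tau,t},u)\rangle\,d\tau\Big).$$

Let $\partial_y$ denote differentiation in the direction $y$, acting on polynomials on $V$. Set $y^{[k]}=\partial_y^k\det/k!$. For matrices, this polynomial encodes the $k\times k$ minors of $y$. Put $\gamma_k=b-dk\,a$, and define polynomials $F_k(t)$ by
$$F_0(t)=\det,\qquad F_{k+1}(t)=x^{[k+1]}+\int_0^t\partial_{\gamma_k(s)}F_k(s)\,ds. \tag{1.3}$$
Explicitly,
$$F_{k+1}(t)=x^{[k+1]}+\sum_{j=0}^{k}\int_{0<t_j<\dots<t_k<t}\partial_{\gamma_k(t_k)}\cdots\partial_{\gamma_j(t_j)}\,x^{[j]}\;dt_j\cdots dt_k. \tag{1.4}$$

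**Theorem A.** *Assume that $b(t)\in K$ for almost every $t$ at which $a(t)=0$. The following are equivalent.*

1. *A Wishart process with data $(x,a,b)$ exists.*
2. *$L_{0,t}(x;\cdot)$ is a Laplace transform for every $t\in[0,T]$.*
3. *For almost every $t$ and every $k\in\{0,\dots,p-1\}$,*
$$\partial_{a(t)}F_k(t)\ne0\quad\Longrightarrow\quad b(t)\succeq dk\,a(t). \tag{1.5}$$

*The process is then unique in law.*

Here "$\ne0$" means "is not the zero polynomial". The assumption on $b$ is vacuous if $a(t)\neq0$ almost everywhere.

Each of the next two theorems contains the classification (1.2) on every irreducible symmetric cone.

**Theorem B (matrix shape).** *Let $\beta\in V$ and $w\in K$. The function*
$$\exp\big(-\langle\beta,\log\theta\rangle+\langle w,\theta^{-1}\rangle\big)$$
*is a Laplace transform if and only if $2\beta\succeq d(p-1)e$, or $2\beta=dk\,e$ for an integer $k\ge\operatorname{rank}w$.*

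Fix a Jordan frame $c_1,\dots,c_p$. The *$i$-th trailing block* of $y$ is $P(c_{i+1}+\dots+c_p)y$. For matrices it is obtained by deleting the first $i$ rows and columns. Let $m_i(y)$ be its determinant in the corresponding subalgebra, so that $m_0=\det$ and $m_p=1$.

**Theorem C (vector shape).** *Let $s\in\mathbb R^p$ and $w\in K$, and let $\rho_i$ be the rank of the $i$-th trailing block of $w$. Put $N_0=\operatorname{rank}w$ and, for $i=1,\dots,p$,*
$$r_i=\min(N_{i-1},\,i-1+\rho_i),\qquad N_i=\begin{cases}r_i+1&\text{if }2s_i>dr_i,\\ N_{i-1}&\text{otherwise.}\end{cases}$$
*Then*
$$\prod_{i=1}^p\Big(\frac{m_i(\theta)}{m_{i-1}(\theta)}\Big)^{s_i}\exp\langle w,\theta^{-1}\rangle$$
*is a Laplace transform if and only if $2s_i\ge dr_i$ for all $i$.*

For $w=0$ this is Gindikin's theorem on symmetric cones. For constant $s$ the function is (1.1). In general the answer depends on more than the rank of $w$. For real $2\times2$ matrices, $w=\operatorname{diag}(1,0)$ requires $s_1\ge0$ and $s_2\ge\frac12$, whereas $w=\operatorname{diag}(0,1)$ requires $s_1,s_2\ge\frac12$.

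Finally, let $H$ be a real separable Hilbert space of finite or infinite dimension. Let $A$ generate a $C_0$-semigroup on $H$, and put $S_t=(e^{tA})^*$. Let $B$ and $Q$ be bounded and self-adjoint, with $Q\succeq0$ and $Q\ne0$. Make the usual assumption that $\int_0^t\operatorname{tr}(S_sQS_s^*)\,ds<\infty$ for all $t$. For a positive trace class operator $x$, consider
$$dX=(B+XA+A^*X)\,dt+\sqrt X\,dW\sqrt Q+\sqrt Q\,dW^*\sqrt X,\qquad X_0=x, \tag{1.6}$$
where $W$ is a cylindrical Brownian motion on the Hilbert–Schmidt operators.

A *solution* is a progressively measurable process of positive trace class operators, on some stochastic basis carrying $W$, such that $\|X_t\|$ is almost surely locally integrable and (1.6) holds when tested against any $g,h\in D(A)$.

**Theorem D.** *Let $U$ be the smallest closed $(S_t)$-invariant subspace containing $\operatorname{ran}Q+\operatorname{ran}B$, and let $n=\dim(U+\operatorname{ran}x)$. Equation (1.6) has a solution on $[0,\infty)$ if and only if one of the following holds:*

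* *(a) $n<\infty$ and $B\succeq(n-1)Q$;*
* *(b) $B=kQ$ for an integer $k\ge\operatorname{rank}x$.*

*Otherwise it has no solution on any interval $[0,T]$ with $T>0$.*

Thus, for $B=\alpha Q$ with non-integer $\alpha$, a solution exists exactly when $\alpha\ge n-1$. This answers the second problem of [CCK]. When $H=\mathbb R^p$, the condition reads
$$\alpha\ge\operatorname{rank}\,[\,x,\ Q,\ A^*Q,\ \dots,\ (A^*)^{p-1}Q\,]-1 .$$
If $Q$ is injective and $\dim H=\infty$, then $n=\infty$. So the answer to the first problem is no.

**Method.** Necessity in Theorem A comes from an anisotropic blow-up of the transition law at a single time, followed by a Gaussian small-ball estimate. Sufficiency comes from a jump process whose expected minors satisfy (1.3) exactly.

Several ingredients have precedents. Expected elementary symmetric polynomials, and the use of tilting to pass from one law to a family of laws, appear in [GMM]. Splitting the generator into rank-one pieces is an idea of Ahdida and Alfonsi [AA]. Jump approximations are used in [CFMT], and finite-dimensional compressions in [CCK].

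## 2. Preliminaries

### Laplace transforms

We use two standard facts.

* If a real-analytic function on $\Omega$ agrees with the Laplace integral of a positive measure on a nonempty open set, it does so on all of $\Omega$. This is Landau's theorem on the abscissa of convergence, applied along segments.
* Suppose the Laplace integrals of a sequence of probability measures on $K$ converge to a finite limit on an open convex neighbourhood of $0$. Then the measures converge weakly to a probability measure with that transform. The same holds for convergence on $\Omega$, provided the limit at $\varepsilon e$ tends to $1$ as $\varepsilon\downarrow0$.

### Jordan algebras

For the following facts see [FK, Chapters II–IV and VI]. Let $G$ be the identity component of the linear automorphism group of $\Omega$. Its orbits in $K$ are the sets of elements of given rank. For $g\in G$ we have $P(gy)=gP(y)g^*$ and $(gy)^{-1}=g^{*-1}y^{-1}$. Hence
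$$\psi(\sigma,g^*u)=g^*\psi(g\sigma,u). \tag{2.1}$$
Reducing to $\sigma=e$ gives, for $\sigma,u\in\Omega$,
$$(\sigma+2P(\sigma)u)^{-1}=\sigma^{-1}-2\psi(\sigma,u),\qquad \det u\,\det(u^{-1}+2\sigma)=\det(e+2P(\sigma^{1/2})u). \tag{2.2}$$
The second identity extends to $\sigma\in K$ by continuity.

An *atom* is a rank-one element of $K$. Every $y\in K$ is a sum of $\operatorname{rank}y$ atoms. Rank is subadditive on $K$, depends only on the face that an element generates, and increases strictly with that face.

For a primitive idempotent $c$, write the Peirce decomposition as $v=v_1c+v_{1/2}+v_0$, with $v_1=\langle v,c\rangle$, $v_{1/2}\in V_{1/2}$ and $v_0\in V_0$. Then
$$P(v)c=v_1^2c+v_1v_{1/2}+P(v_{1/2})c,\qquad P(v_{1/2})c\in V_0. \tag{2.3}$$
In particular, $\langle q,P(u)q\rangle=\langle u,q\rangle^2$ for every atom $q$.

For $v\in\Omega$ and $\tau\ge0$ we have $v^{-1}+2\tau c=P(v^{-1/2})(e+2\tau P(v^{1/2})c)$, and $P(v^{1/2})c$ is an atom of trace $v_1$. Inverting gives
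$$\psi(\tau c,v)=v-\frac{2\tau P(v)c}{1+2\tau v_1}=\frac{v_1c+v_{1/2}}{1+2\tau v_1}+v_0-\frac{2\tau P(v_{1/2})c}{1+2\tau v_1}. \tag{2.4}$$

For $y\in K$ we have $\operatorname{rank}(y+c)=1+\operatorname{rank}y_0$. Indeed, the face of $K$ orthogonal to $y+c$ is the face of $K\cap V_0$ orthogonal to $y_0$.

For a Jordan frame and $i\ne j$, the Peirce space $V_{ij}$ has dimension $d$, and
$$\langle c_i,P(u)c_j\rangle=\tfrac12|u_{ij}|^2. \tag{2.5}$$

### Minors

Expanding $\det(v+\tau y)$ in $\tau$ gives
$$y^{[k]}(v)=\det(v)\,E_k\big(P(v^{-1/2})y\big),\qquad v\in\Omega,$$
where $E_k$ is the $k$-th elementary symmetric function of the eigenvalues. So for $y\in K$ the polynomial $y^{[k]}$ is nonnegative on $\Omega$, and it is nonzero exactly when $\operatorname{rank}y\ge k$. In particular, $\partial_q^2\det=0$ for every atom $q$. Hence, for atoms $h_1,\dots,h_m$,
$$(h_1+\dots+h_m)^{[k]}=\sum_{|I|=k}\Big(\prod_{j\in I}\partial_{h_j}\Big)\det. \tag{2.6}$$

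Let $\mathcal C_k$ be the closed convex cone generated by the $y^{[k]}$ with $y\in K$. Its elements are nonnegative on $\Omega$, so a sum of them vanishes only if each term does. By (2.6), $\partial_y\mathcal C_k\subset\mathcal C_{k+1}$ for $y\in K$. This gives the following principle.

> **(N)** Let $y_1,\dots,y_k\in K$. Suppose that $y_i\succeq\varepsilon q_i$ for some $\varepsilon>0$ and atoms $q_i$ with $\operatorname{rank}\sum q_i=k$. Then $\partial_{y_1}\cdots\partial_{y_k}\det\neq0$.

**Lemma 1.** *Let $y\in K$, let $q$ be an atom, and put $r=\operatorname{rank}(y+q)-1$. Then*
$$y=\kappa q+h_1+\dots+h_r \tag{2.7}$$
*with $\kappa\ge0$ and atoms $h_j$ not proportional to $q$. Moreover, $\partial_qy^{[k]}\ne0$ if and only if $k\le r$.*

*Proof.* Take $\kappa$ maximal with $y'=y-\kappa q\in K$. Then $q$ is not in the face generated by $y'$, so $\operatorname{rank}(y'+q)=\operatorname{rank}y'+1$. Since $y'+q$ and $y+q$ generate the same face, $\operatorname{rank}y'=r$. The spectral decomposition of $y'$ gives (2.7).

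By (2.6), $\partial_qy^{[k]}=\sum_{|I|=k}(q+\sum_{j\in I}h_j)^{[k+1]}$. The sum is empty if $k>r$. Otherwise each element in parentheses has rank $k+1$, by subadditivity. ∎

### A jump approximation of the noise

Let $\mathcal A_q$ be the second-order differential operator in $y$ determined by
$$\mathcal A_qe^{-\langle u,y\rangle}=2\langle y,P(u)q\rangle e^{-\langle u,y\rangle}.$$
It is linear in $q$. The generator of a Wishart process is $\mathcal L_tf=f'[b(t)]+\mathcal A_{a(t)}f$.

**Lemma 2.** *For non-proportional atoms $h,q$ there are $z_1,\dots,z_d\in V$ such that $h+\varepsilon z_l+\varepsilon^2q$ is an atom for every $\varepsilon\in\mathbb R$, and*
$$\sum_l\langle u,z_l\rangle^2=4\langle h,P(u)q\rangle\qquad(u\in V).$$

*Proof.* The assertion is $G$-invariant, so we may assume that $h+q$ is an idempotent of rank two. Then $q=c_1$ and $h=c_2$ are orthogonal primitive idempotents.

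Take an orthogonal basis $(z_l)$ of $V_{12}$ with $|z_l|^2=2$. In the rank-two subalgebra, $c_2+\varepsilon z_l+\varepsilon^2c_1$ has determinant zero and positive trace, so it is an atom. The identity is (2.5). ∎

For real matrices, with $h=\xi\xi^{\mathsf T}$ and $q=\eta\eta^{\mathsf T}$, this atom is $(\xi+\varepsilon\eta)(\xi+\varepsilon\eta)^{\mathsf T}$.

Given (2.7), choose $z_{jl}$ for each pair $(h_j,q)$ by Lemma 2. For $0<\varepsilon\le1$, let $\mathcal J_q^\varepsilon$ be the generator that makes each of the following jumps at rate $1/(2\varepsilon^2)$:
$$y\to y\pm\varepsilon z_{jl}+\varepsilon^2q\quad(j\le r,\ l\le d),\qquad\qquad y\to y\pm2\varepsilon\sqrt\kappa\,q\quad(\text{only if }\kappa\ge4\varepsilon^2).$$
All these jumps stay in $K$. The choices involved are subject to semialgebraic conditions, so they can be made Borel in $(y,q)$.

For bounded $q$, the jumps have size $O(\varepsilon(1+|y|)^{1/2})$. If $f$ has bounded second and third derivatives on $K$, then Taylor's formula, Lemma 2 and (2.3) give
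$$\mathcal J_q^\varepsilon f(y)=dr\,f'(y)[q]+\mathcal A_qf(y)+O\big(\varepsilon(1+|y|)^{3/2}\big). \tag{2.8}$$
Omitting the last pair of jumps when $\kappa<4\varepsilon^2$ costs only $O(\varepsilon^2)$. For polynomial $f$, the error still tends to zero at each fixed $y$.

**Lemma 3.** *With the generators acting on the variable $y\in K$,*
$$\mathcal J_q^\varepsilon\,y^{[k+1]}=d(r-k)\,\partial_qy^{[k]},\qquad \mathcal L_t\,y^{[k+1]}=\partial_{\gamma_k(t)}y^{[k]}.$$

*Proof.* By (2.6), $y^{[k+1]}$ is affine in each summand of (2.7), as long as that summand remains an atom or zero. So the last pair of jumps contributes nothing, and the pair indexed by $(j,l)$ contributes $\partial_q(y-h_j)^{[k]}$.

Since $\partial_q^2\det=0$, only $k$-subsets of $\{h_1,\dots,h_r\}$ occur in the expansion of $\sum_j\partial_q(y-h_j)^{[k]}$. Each occurs $r-k$ times. This proves the first identity.

The $y$-derivative of $y^{[k+1]}$ in a direction $v$ is $\partial_vy^{[k]}$. Letting $\varepsilon\to0$ in (2.8) therefore gives $\mathcal A_qy^{[k+1]}=-dk\,\partial_qy^{[k]}$. The second identity follows by linearity in $q$. ∎

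## 3. Necessity in Theorem A

This section does not use the assumption on $b$. Call $t\in(0,T]$ *regular* if
$$\omega(\delta):=\int_{t-\delta}^t\big(|a(s)-a(t)|+|b(s)-b(t)|\big)ds=o(\delta).$$
Almost every $t$ is regular. If $a$ and $b$ are continuous, every $t\in(0,T]$ is regular.

**Lemma 4.** *Let $t$ be regular, $\delta_n\downarrow0$, and $y^{(n)}\to y$ in $K$. Suppose that each $L_n:=L_{t-\delta_n,t}(y^{(n)};\cdot)$ is a Laplace transform. If $c$ is a primitive idempotent with $\langle a(t),c\rangle>0$, then $q=P(a(t))c$ is an atom and*
$$\langle b(t),c\rangle\ge d\,\big(\operatorname{rank}(y+q)-1\big)\,\langle a(t),c\rangle.$$

*Proof.* **Normalisation.** There is a Frobenius transformation $g\in G$ with $g^*c=c$ and $(ga(t))_{1/2}=0$ [FK, §VI.3]. For matrices it is one step of Gaussian elimination. By (2.1), applying $g$ to $y^{(n)},a,b$ preserves the hypothesis. It also preserves the conclusion, because $P(ga(t))c=gq$.

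After a further dilation we may assume that $a(t)\in c+V_0$. Then $q=c$. With $\alpha=\langle b(t),c\rangle$, we must show that $\alpha\ge d\operatorname{rank}y_0$.

**Blow-up.** Write $\delta=\delta_n$. Since $\omega(\delta)=o(\delta)$, we can choose $\lambda=\lambda_n$ with
$$\sqrt\lambda\,\delta\to\infty,\qquad\sqrt\lambda\,\omega(\delta)\to0.$$
The self-adjoint map $D=P(\sqrt\lambda\,c+e-c)\in G$ multiplies the three Peirce components by $\lambda$, $\sqrt\lambda$ and $1$.

For $0<s\le\delta$, write $D\sigma_{t-s,t}=\tau_sc+\eta_s$ with $\eta_s\perp c$. Uniformly in $s$,
$$\frac{\tau_s}{\lambda s}\to1,\qquad|\eta_s|\le\sqrt\lambda\,\omega(\delta)+O(\delta)\to0.$$

Fix $v\in\Omega$. Put $v^{(s)}=(v^{-1}+2\eta_s)^{-1}$, which tends to $v$ uniformly in $s$, and define $e^{(s)}$ in the same way. By (2.1),
$$\Delta_s:=\psi(\sigma_{t-s,t},Dv)-\psi(\sigma_{t-s,t},De)=D\big[\psi(\tau_sc,v^{(s)})-\psi(\tau_sc,e^{(s)})\big].$$
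Formula (2.4) gives
$$(\Delta_s)_1=\frac{\lambda\,(v^{(s)}_1-e^{(s)}_1)}{(1+2\tau_sv^{(s)}_1)(1+2\tau_se^{(s)}_1)}=O\Big(\frac{\lambda}{(1+\lambda s)^2}\Big),$$
$$(\Delta_s)_{1/2}=O\Big(\frac{\sqrt\lambda}{1+\lambda s}\Big),\qquad(\Delta_s)_0=O(1).$$
Since $\sqrt\lambda\,\delta\to\infty$, it also gives $\Delta_\delta\to v_0-e_0-P(v_{1/2})c/v_1$.

Now consider $\int_0^\delta\langle b(t-s),\Delta_s\rangle ds$. For any nonincreasing $h\ge0$, the layer-cake formula gives
$$\int_0^\delta h(s)\,|b(t-s)-b(t)|\,ds\le\Big(\sup_{s\le\delta}\frac{\omega(s)}s\Big)\int_0^\delta h(s)\,ds.$$
The three bounds on $\Delta_s$ are nonincreasing in $s$. Their integrals are $O(1)$, $O(\lambda^{-1/2}\log(1+\lambda\delta))$ and $O(\delta)$. We may therefore replace $b(t-s)$ by $b(t)$, and only the first component contributes to the limit. Substituting $\tau=\lambda s$ and using dominated convergence, the limit is
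$$\alpha\int_0^\infty\frac{(v_1-1)\,d\tau}{(1+2\tau v_1)(1+2\tau)}=\frac\alpha2\log v_1.$$
We have shown that
$$\frac{L_n(Dv)}{L_n(De)}\longrightarrow v_1^{-\alpha/2}\exp\Big(-\langle y_0,v_0-e_0\rangle+\frac{\langle y_0,P(v_{1/2})c\rangle}{v_1}\Big). \tag{3.1}$$
The left side equals $\int e^{-\langle v-e,z\rangle}\nu_n(dz)$ for a probability measure $\nu_n$ on $K$. By the continuity theorem, the right side has the same form, for a probability measure $\nu$ on $K$.

**Small balls.** Diagonalise $y_0$ and use (2.5). This shows that the nonnegative quadratic form $\xi\mapsto2\langle y_0,P(\xi)c\rangle$ on $V_{1/2}$ has rank $m=d\operatorname{rank}y_0$. Let $Z$ be a centred Gaussian vector with this covariance form.

In (3.1) take $v=\vartheta c+\xi+e_0$, with $\vartheta>0$ and small $\xi\in V_{1/2}$. It follows that the image of $e^{-(\vartheta-1)z_1}\nu(dz)$ under $z\mapsto z_{1/2}$ is $\vartheta^{-\alpha/2}$ times the law of $Z/\sqrt\vartheta$.

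Since $z_1\ge0$ on $K$, these measures decrease as $\vartheta$ increases. Comparing $\vartheta=4$ with $\vartheta=1$ gives
$$2^{-\alpha}\,\mathbb P(|Z|\le2\varepsilon)\le\mathbb P(|Z|\le\varepsilon).$$
As $\varepsilon\to0$, the ratio $\mathbb P(|Z|\le2\varepsilon)/\mathbb P(|Z|\le\varepsilon)$ tends to $2^m$. Hence $\alpha\ge m$. ∎

**Proposition 5.** *If a Wishart process with data $(x,a,b)$ exists, then it is unique in law, and (1.5) holds at every regular $t$.*

*Proof.* For almost every $s$ we have $\frac{d}{ds}\psi(\sigma_{s,t},u)=2P(\psi(\sigma_{s,t},u))a(s)$. Hence
$$\Big(\frac{\partial}{\partial s}+\mathcal L_s\Big)L_{s,t}(\cdot\,;u)=0. \tag{3.2}$$
By Itô's formula, $s\mapsto L_{s,t}(X_s;u)$ is a local martingale, and it is bounded. Thus $L_{s,t}(X_s;\cdot)$ is almost surely the Laplace transform of the conditional law of $X_t$ given the past at time $s$. This proves uniqueness in law.

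The diffusion coefficient has at most linear growth, so $\sup_{t\le T}|X_t|$ has moments of all orders. Lemma 3 and (1.3) give $F_k(t)=\mathbb E X_t^{[k]}$.

Let $t$ be regular, and suppose that $\partial_{a(t)}F_k(t)\ne0$. Fix $\delta_n\downarrow0$. There is a sample path for which $y=X_t$ satisfies $\partial_{a(t)}y^{[k]}\ne0$ and Lemma 4 applies with $y^{(n)}=X_{t-\delta_n}$.

The linear map $c\mapsto\partial_{P(a(t))c}\,y^{[k]}$ is nonzero at some primitive idempotent in a spectral decomposition of $a(t)$. The primitive idempotents form a connected real-analytic manifold, so this map is nonzero on a dense set of them.

For such $c$ we have $P(a(t))c\ne0$. Thus $\langle a(t)^2,c\rangle>0$, and hence $\langle a(t),c\rangle>0$. Lemmas 1 and 4 now give $\langle b(t)-dk\,a(t),c\rangle\ge0$. By density and the self-duality of $K$, we obtain $b(t)\succeq dk\,a(t)$. ∎

## 4. Sufficiency in Theorem A

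### Condition 3 implies condition 2

Both conditions are invariant under the time change $t\mapsto\int_0^t(1+|a|+|b|)$. So we may assume that $a$ and $b$ are bounded and Borel.

The case $k=0$ of (1.5), together with the assumption on $b$, gives $b\in K$ almost everywhere. After setting $a=b=0$ on a null set, we have $b(t)\in K$ and (1.5) for every $t$.

Call $(t,y)\in[0,T]\times K$ *good* if
$$\partial_{a(t)}y^{[k]}\ne0\ \Longrightarrow\ b(t)\succeq dk\,a(t)\qquad(0\le k\le p-1).$$
Decompose $a(t)=\sum_iq_i$ spectrally into atoms, and put $r_i=\operatorname{rank}(y+q_i)-1$. At a good point, Lemma 1 gives $b(t)\succeq dr_i\,a(t)$ for every $i$. Using the largest $r_i$, we get
$$b(t)-d\sum_ir_iq_i\in K.$$
This also holds when $a(t)=0$. Decompose this element spectrally into atoms $q'_l$.

Define a jump generator $\mathcal L_t^\varepsilon$ as follows. At good points it is $\sum_i\mathcal J^\varepsilon_{q_i}$, together with the jumps $y\to y+\varepsilon^2q'_l$, each at rate $\varepsilon^{-2}$. At all other points it is zero.

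The rates are bounded, so this defines a $K$-valued jump process $Y=Y^\varepsilon$ with $Y_0=x$. The number of jumps is dominated by a Poisson variable, and each jump multiplies $1+|Y|$ by at most a constant. Hence all moments are finite and Dynkin's formula applies to polynomials.

By Lemma 3 and (2.6), at good points we have the exact identity
$$\mathcal L_t^\varepsilon\,y^{[k+1]}=\partial_{\gamma_k(t)}y^{[k]}. \tag{4.1}$$

**Claim.** *For each $t$, the point $(t,Y_t)$ is almost surely good.*

Put $M_k(t)=\mathbb E Y_t^{[k]}$ and $\widetilde M_k(t)=\mathbb E\big[Y_t^{[k]};\,(t,Y_t)\text{ good}\big]$. Both $\widetilde M_k$ and $M_k-\widetilde M_k$ lie in $\mathcal C_k$. We show by induction that $F_k-M_k\in\mathcal C_k$. For $k=0$ the difference is zero.

Assume the statement for $k$. Then $R=F_k-\widetilde M_k\in\mathcal C_k$, and (4.1) gives
$$F_{k+1}(t)-M_{k+1}(t)=\int_0^t\partial_{\gamma_k(s)}R(s)\,ds.$$
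If $\gamma_k(s)\in K$, the integrand is in $\mathcal C_{k+1}$. Otherwise (1.5) gives
$$0=\partial_{a(s)}F_k(s)=\partial_{a(s)}R(s)+\partial_{a(s)}\widetilde M_k(s).$$
Both terms lie in $\mathcal C_{k+1}$, so both vanish. The integrand then equals $\partial_{b(s)}R(s)$, which is again in $\mathcal C_{k+1}$. This completes the induction.

If $\gamma_k(t)\notin K$, then $\partial_{a(t)}F_k(t)=0$, and therefore $\partial_{a(t)}M_k(t)=0$. By nonnegativity, $\partial_{a(t)}Y_t^{[k]}=0$ almost surely. This proves the claim.

At good points the mean drift of $Y$ is $b(t)$. With the bound on the jump sizes, this gives $\mathcal L_t^\varepsilon(\operatorname{tr}y)^2\le C(1+\operatorname{tr}y)$, where $C$ does not depend on $\varepsilon$. Hence $\sup_{\varepsilon,t}\mathbb E|Y_t^\varepsilon|^2<\infty$.

Fix $t$ and $u\in\Omega$. The functions $f_s=L_{s,t}(\cdot\,;u)$ have derivatives up to order three that are bounded on $K$, uniformly in $s$. By (2.8), at good points,
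$$|(\mathcal L_s^\varepsilon-\mathcal L_s)f_s(y)|\le C\varepsilon(1+|y|)^{3/2}.$$
Dynkin's formula, (3.2) and the claim give
$$\mathbb E\,e^{-\langle u,Y^\varepsilon_t\rangle}=L_{0,t}(x;u)+O(\varepsilon).$$
The laws of $Y_t^\varepsilon$ are tight. Any weak limit has Laplace transform $L_{0,t}(x;\cdot)$.

### Condition 2 implies condition 1

We use the superposition principle [T, Theorem 2.5]. It concerns a weakly continuous curve $(\mu_t)_{t\le T}$ of probability measures on a Euclidean space that solves the Fokker–Planck equation of a diffusion operator. If the Borel drift and covariance coefficients are integrable with respect to $\mu_t(dy)\,dt$, then the martingale problem has a continuous solution with marginals $\mu_t$.

Let $\mu_t$ have Laplace transform $\ell_t=L_{0,t}(x;\cdot)$. Since $\psi(\sigma,\varepsilon u)=\varepsilon u+O(\varepsilon^2)$, it is a probability measure with mean $x+\int_0^tb$. This gives the required integrability. The curve is weakly continuous by the continuity theorem.

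For $\psi=\psi(\sigma_{s,t},u)$, the $t$-derivative is $-2P(\psi)a(t)$ and the $u$-differential is $P(\psi)P(u)^{-1}$. Therefore
$$\frac{\partial}{\partial t}\ell_t(u)=-\langle b(t),u\rangle\ell_t(u)-2\langle\nabla\ell_t(u),P(u)a(t)\rangle .$$
In integrated form, this says that
$$\int f\,d\mu_t=f(x)+\int_0^t\!\!\int\mathcal L_sf\,d\mu_s\,ds$$
for $f=e^{-\langle u,\cdot\rangle}$ with $u\in\Omega$.

This identity extends to $u\in\Omega+iV$ by analyticity, and to $u\in iV$ by dominated convergence. Fourier inversion then gives it for all $f\in C_c^\infty(V)$. So $(\mu_t)$ solves the Fokker–Planck equation, where we set the covariance equal to zero outside $K$.

The superposition principle gives a continuous solution of the martingale problem. It stays in $K$, because $K$ is closed and carries every marginal. This proves Theorem A. ∎

By uniqueness in law, solutions on all finite intervals combine to give a solution on $[0,\infty)$.

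## 5. Proofs of Theorems B and C

In each proof, $\Phi$ denotes the function in the statement, and $x=2w$.

### Proof of Theorem B

Take $T=1$, $a=e$ and $b=2\beta$. Since $\int_0^t\psi(se,u)\,ds=\frac12\log(e+2tu)$, formula (2.2) gives
$$L_{0,t}(x;u)=\Phi(te+2t^2u)/\Phi(te),\qquad t>0.$$
If $\Phi$ is a Laplace transform, then so is each $L_{0,t}(x;\cdot)$, by tilting and dilation. Conversely, if $L_{0,1}(x;\cdot)$ is a Laplace transform, then $\Phi$ is a Laplace integral on $e+\Omega$, and hence on $\Omega$. So $\Phi$ is a Laplace transform exactly when condition 3 of Theorem A holds.

If $b\succeq d(p-1)e$, that condition is automatic. If $b=dk\,e$ and $\operatorname{rank}x\le k$, then $F_j=0$ for all $j>k$, so it holds again.

Conversely, assume condition 3. Then $b\succeq0$. Let $k\le p-1$ be maximal with $b\succeq dk\,e$, and suppose that $k\le p-2$. Then $\partial_eF_{k+1}(t)=0$ for almost every $t$. All terms of (1.4) lie in $\mathcal C_{k+1}$, so
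$$\partial_ex^{[k+1]}=0,\qquad\partial_e\partial_{\gamma_k}\cdots\partial_{\gamma_0}\det=0.$$
Since $k+2\le p$, the first equation and (N) force $\operatorname{rank}x\le k$. Since $\gamma_i\succeq de$ for $i<k$, the second equation and (N) force $\gamma_k=0$. ∎

### Proof of Theorem C

**Reduction to diagonal $w$.** Let $g$ belong to the triangular group of the frame [FK, §VI.3]. For matrices, $g$ is a lower triangular congruence. The substitution $\theta\mapsto g^*\theta$ multiplies each $m_i$ by a positive constant. It replaces $w$ by $g^{*-1}w$, which has the same ranks $\rho_i$.

Gaussian elimination, starting from the last index, therefore lets us assume that
$$x=\sum_{i\in Z}c_i,\qquad Z\subset\{1,\dots,p\},\qquad\rho_i=|Z\cap\{i+1,\dots,p\}|.$$

**Reduction to Theorem A.** On consecutive intervals of lengths $t_1,\dots,t_p>0$, take $a=c_i$ and $b=2s_ic_i$. Put
$$\Sigma_i=\sum_{j>i}t_jc_j,\qquad\Sigma=\Sigma_0,\qquad\theta=\Sigma+2P(\Sigma)u.$$
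At the terminal time, the $i$-th interval contributes to the integral in the definition of $L$ the amount
$$2s_i\int_0^{t_i}\langle c_i,\psi(\Sigma_i+\tau c_i,u)\rangle\,d\tau=s_i\log\frac{\det(u^{-1}+2\Sigma_{i-1})}{\det(u^{-1}+2\Sigma_i)}.$$
By (2.2),
$$\det u\,\det(u^{-1}+2\Sigma_i)=m_i\big(e+2P(\Sigma^{1/2})u\big)=m_i(\theta)/m_i(\Sigma).$$
Together with the first identity in (2.2), this shows that the terminal function $L$ equals $\Phi(\Sigma+2P(\Sigma)u)/\Phi(\Sigma)$.

Suppose that $\Phi$ is a Laplace transform. Then so is the terminal function, for all positive lengths. By the continuity theorem, this remains true when some lengths are zero.

Now fix the data with all lengths equal to $1$. The intermediate times correspond to the lengths $(1,\dots,1,\tau,0,\dots,0)$, so condition 2 of Theorem A holds. Conversely, condition 2 makes $\Phi$ a Laplace integral on $e+\Omega$, and hence on $\Omega$. It remains to evaluate (1.5) for these data.

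**The recursion.** For $I\subset\{1,\dots,p\}$, put $\partial_I=\prod_{i\in I}\partial_{c_i}$. The polynomials $\partial_I\det$ are linearly independent, because they restrict to distinct monomials on the diagonal. We can write
$$F_k(t)=\sum_{|I|=k}f_I(t)\,\partial_I\det,\qquad f_I(0)=\mathbf 1_{I\subset Z}.$$
On $(i-1,i)$, equation (1.3) says that
$$f_I'=0,\qquad f'_{I\cup\{i\}}=(2s_i-d|I|)f_I\qquad(i\notin I).$$

Put $\mathcal F_i=\{I:f_I(i)\neq0\}$. Condition (1.5) on $(i-1,i)$ is equivalent to
$$2s_i\ge d\,\hat r_i,\qquad\text{where }\ \hat r_i=\max\{|I|:I\in\mathcal F_{i-1},\ i\notin I\}. \tag{5.1}$$
As long as these inequalities hold, all the $f_I$ are nonnegative, and
$$\mathcal F_i=\mathcal F_{i-1}\cup\big\{I\cup\{i\}:I\in\mathcal F_{i-1},\ i\notin I,\ d|I|<2s_i\big\}. \tag{5.2}$$
In particular, $\mathcal F_i$ is closed under taking subsets, and it consists of subsets of $Z_i=Z\cup\{1,\dots,i\}$. It also has the following exchange property.

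> If $I\in\mathcal F_i$, $j\in I$, $j>i$ and $l\in Z_i\setminus I$, then $(I\setminus\{j\})\cup\{l\}\in\mathcal F_i$.

This is clear for $i=0$. For the induction step, first let $l=i$. Then $I\in\mathcal F_{i-1}$, and (5.1) gives $2s_i\ge d|I|>d|I\setminus\{j\}|$. So (5.2) applies.

If $l\ne i$, apply the induction hypothesis to $I$ when $I\in\mathcal F_{i-1}$. Otherwise apply it to $I\setminus\{i\}$, and then use (5.2).

Let $\hat N_i$ be the largest size of a member of $\mathcal F_i$. We claim that
$$\hat r_i=\min(\hat N_{i-1},\,i-1+\rho_i).$$
The upper bound holds because $|Z_{i-1}\setminus\{i\}|=i-1+\rho_i$. For equality, take a largest $I\in\mathcal F_{i-1}$.

* If $i\notin I$, then $I$ attains the bound.
* If $i\in I$ and $I\ne Z_{i-1}$, exchange $i$ for an element of $Z_{i-1}\setminus I$.
* If $i\in I$ and $I=Z_{i-1}$, delete $i$.

Finally, $\hat N_{i-1}-1\le\hat r_i\le\hat N_{i-1}$. So (5.2) gives $\hat N_i=\hat r_i+1$ if $2s_i>d\hat r_i$, and $\hat N_i=\hat N_{i-1}$ if $2s_i=d\hat r_i$.

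Since $\hat N_0=\operatorname{rank}w$, we have $\hat r_i=r_i$ up to and including the first index, if any, at which (5.1) fails. This proves the theorem. ∎

## 6. Proof of Theorem D

### Sufficiency

In case (b), write $x=\sum_{i=1}^kz_i\otimes z_i$. Let
$$Z^i_t=S_tz_i+\int_0^tS_{t-s}\sqrt Q\,d\beta^i_s,$$
with independent cylindrical Brownian motions $\beta^i$ on $H$. Then $X=\sum_iZ^i\otimes Z^i$ solves (1.6). This is Bru's construction [B], carried out in Hilbert space in [CCK, Theorem 2.1].

In case (a), put $H_0=U+\operatorname{ran}x$. Since $U$ is finite-dimensional, $S_t|_U$ has an inverse $R_t$. Regard $Q$ and $B$ as operators on $U$. Define
$$a(t)=R_tQR_t^*,\qquad b(t)=R_tBR_t^*,$$
extended by zero to $H_0$. Then $b\succeq(n-1)a\succeq0$. Theorem A gives a Wishart process $Y$ on $\mathrm{Sym}(H_0)$ with $Y_0=x$. On an enlarged space it is driven by an $n\times n$ Brownian matrix $\beta$.

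Let $\Gamma_t=S_t|_{H_0}:H_0\to H$, and put $X_t=\Gamma_tY_t\Gamma_t^*$. For $g\in D(A)$ we have $\frac d{dt}\Gamma_t^*g=\Gamma_t^*Ag$. Also $\Gamma_ta(t)\Gamma_t^*=Q$ and $\Gamma_tb(t)\Gamma_t^*=B$. By the product rule, $X$ has the drift required in (1.6).

For the noise, take polar decompositions
$$\Gamma_t\sqrt{Y_t}=\sqrt{X_t}\,O_t,\qquad\Gamma_t\sqrt{a(t)}=\sqrt Q\,\widetilde O_t.$$
The map $z\mapsto O_tz\widetilde O_t^*$ is a partial isometry between Hilbert–Schmidt spaces. Let $\Pi_t$ be the projection onto its range. With an independent cylindrical Brownian motion $W'$, set
$$dW=O_t\,d\beta\,\widetilde O_t^*+(I-\Pi_t)\,dW'.$$
By Lévy's characterisation, $W$ is a cylindrical Brownian motion. Since $\sqrt{X_t}\,((I-\Pi_t)z)\sqrt Q=0$ for all $z$, the martingale part of $X$ is the one required in (1.6).

### Necessity

Suppose that a solution exists on some interval, and let $T>0$ lie in that interval.

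**Compression.** Let $J:\mathbb R^m\to H$ be linear, with range in the dense subspace $D(A^2)$. Put $J_t=e^{(T-t)A}J$. Its columns are $C^1$ in the graph norm of $A$, and $J_t'=-AJ_t$.

The weak equation extends to such time-dependent test vectors: write their tensor products as integrals of their derivatives, localise $\int\|X_s\|ds$, and apply the stochastic Fubini theorem. The terms containing $A$ then cancel. So $J_t^*X_tJ_t$ has a continuous version, which is a Wishart process on $\mathrm{Sym}_m(\mathbb R)$ with data
$$J^*S_TxS_T^*J,\qquad a(t)=J_t^*QJ_t,\qquad b(t)=J_t^*BJ_t.$$
These coefficients are continuous. By Proposition 5, (1.5) holds at $t=T$.

The case $k=0$ of (1.5) gives $J^*BJ\succeq0$ whenever $J^*QJ\ne0$. Any vector of $D(A^2)$ lies in the range of such a $J$, so $B\succeq0$.

Since $Q\neq0$, there is a largest integer $k\ge0$ with $B\succeq kQ$. Put
$$C=B-kQ,\qquad E=\operatorname{ran}Q\cup\operatorname{ran}C.$$
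By maximality of $k$, some $h\in D(A^2)$ satisfies $\langle Bh,h\rangle<(k+1)\langle Qh,h\rangle$.

**Claim.** *There is no linearly independent family of $k+2$ vectors of the form*
$$q,\quad S_Ty_1,\dots,S_Ty_j,\quad S_{\tau_j}w_j,\dots,S_{\tau_k}w_k, \tag{6.1}$$
*where $0\le j\le k+1$, $q\in\operatorname{ran}Q$, $y_i\in\operatorname{ran}x$, $w_i\in E$, $w_k\in\operatorname{ran}C$, and $T\ge\tau_j\ge\dots\ge\tau_k\ge0$.* (For $j=k+1$ the last group is empty.)

Suppose that such a family exists. Choose $J$ with $h$ in its range and with $J^*$ injective on the span of the family. In particular, $m\ge k+2$.

By the Cauchy–Schwarz inequality, a positive operator dominates a positive multiple of $w\otimes w$ for every $w$ in its range. For $i<k$, the operator $B-iQ$ dominates both $Q$ and $C$. So, for each $j\le i\le k$, the operator $B-iQ$ dominates a positive multiple of $w_i\otimes w_i$.

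Apply $\partial_{a(T)}$ to formula (1.4) for the compressed process at time $T$. Every term lies in $\mathcal C_{k+2}$. If $j=k+1$, the first term is nonzero by (N). If $j\le k$, then (N) shows that the $j$-th integrand is nonzero at the point $t_i=T-\tau_i$ of the closed simplex. By continuity, its integral is nonzero.

Thus $\partial_{a(T)}F_{k+1}(T)\ne0$. Now (1.5) gives $J^*BJ\succeq(k+1)J^*QJ$, contrary to the choice of $h$. This proves the claim.

**Counting dimensions.** If $n\le k+1$, then (a) holds. So assume that $n\ge k+2$. We show that (b) holds.

Let $U_T$ be the closed span of $\{S_\tau w:w\in E,\ 0\le\tau\le T\}$. We first show that
$$\dim(U_T+S_T\operatorname{ran}x)\ge k+2\qquad\text{for all small }T>0. \tag{6.2}$$
This is clear if every $U_T$ is infinite-dimensional. Otherwise the increasing family $U_T$ is constant and finite-dimensional on some interval $(0,2\varepsilon]$. For $\tau\le\varepsilon$ we then have $S_\tau U_\varepsilon\subset U_{2\varepsilon}=U_\varepsilon$. So $U_\varepsilon$ is invariant and equals $U$. Now (6.2) follows from $n\ge k+2$, because $S_Ty\to y$ as $T\to0$.

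Suppose that $C\ne0$, and fix a small $T$.

* If $E$ spans a space of dimension at least two, choose independent vectors $q\in\operatorname{ran}Q$ and $w_k\in\operatorname{ran}C$, and put $\tau_k=0$.
* If $E$ spans a line, then $E=\operatorname{ran}Q=\operatorname{ran}C$. Choose just a nonzero $q\in E$.

In either case, (6.2) lets us complete the chosen vectors to $k+2$ independent vectors, using vectors $S_Ty$ with $y\in\operatorname{ran}x$ and vectors $S_\tau w$ with $w\in E$, $\tau\le T$. Sorting the latter by $\tau$ gives a family of the form (6.1). This contradicts the claim, so $B=kQ$.

Finally, suppose that $\operatorname{rank}x\ge k+1$. Then $\dim S_T\operatorname{ran}x\ge k+1$ for all small $T$. The claim with $j=k+1$ shows that, for every small $T$, the space $S_T\operatorname{ran}x$ has dimension exactly $k+1$ and contains $\operatorname{ran}Q=E$.

Applying this at time $T-\tau$ gives $S_\tau E\subset S_T\operatorname{ran}x$ for $0\le\tau<T$. By continuity the same holds for $\tau=T$. Hence $U_T\subset S_T\operatorname{ran}x$, which contradicts (6.2). Therefore $\operatorname{rank}x\le k$, and (b) holds. ∎
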